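\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\P{{\bf P}}
\def\F{{\bf F}}
\def\phi{\varphi}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\begin{document}

\title{Lines on singular cubic threefolds over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all singular cubic threefolds over a finite field $\F_q$ that contain no $\F_q$-line, with no restriction on the singularities or on the characteristic. They are:
\begin{itemize}
\item for every $q$, the members of two explicit families built from the norm form of $\F_{q^3}/\F_q$;
\item for $q\le 3$ only, the cubics attached to canonical curves of genus $4$ without $\F_{q^2}$-points.
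\end{itemize}
Together with the theorem of Debarre, Laface, and Roulleau on smooth cubics, this gives a necessary and sufficient condition for an arbitrary cubic threefold to contain an $\F_q$-line when $q\ge 11$.
\end{abstract}

\maketitle

\section{Introduction}

By the Chevalley--Warning theorem, a cubic hypersurface of dimension $n\ge2$ over a finite field $\F_q$ has a rational point, whatever its singularities. For rational lines, the basic result is due to Debarre, Laface, and Roulleau \cite{dlr}: a \emph{smooth} cubic contains an $\F_q$-line when $n=3$ and $q\ge 11$, when $n=4$ and $q\ne3$, and when $n\ge5$.

They also show that smoothness is unnecessary when $n\ge5$. In dimension $3$, they treat one kind of singular cubic: if there is a single singular point, of type $A_1$ or $A_2$, there is an $\F_q$-line as soon as $q\ge4$ (\cite[Corollary~4.9]{dlr}). Later, de Frutos-Fern\'andez, Garai, Isham, Murayama, and Smith \cite{fgims} counted lines on random samples of cubic threefolds, singular ones included, and met no cubic without lines for $5\le q\le 11$.

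In this article, we remove the smoothness hypothesis in dimension $3$. Some exceptions are unavoidable, however large $q$ is. Let $N$ be the norm form of $\F_{q^3}/\F_q$, written in some basis, and let $\ell$ and $R$ be a linear form and a quadratic form in $x_1,\dots,x_4$. The cubics
\begin{align}
N(x_1,x_2,x_3)+x_4(x_5^2+x_5\ell+R)&=0,\tag{I}\label{typeI}\\
N(x_1,x_2,x_3)+x_4(x_4x_5+R)&=0\tag{II}\label{typeII}
\end{align}
are singular and contain no $\F_q$-lines. Our main result (Theorem~\ref{main}) says that \emph{for $q\ge4$, every other singular cubic threefold contains an $\F_q$-line.} The bound on $q$ is optimal, and the theorem also describes the additional exceptions for $q\in\{2,3\}$.

When $q\ge11$, the families \eqref{typeI} and \eqref{typeII} therefore account for all cubic threefolds without $\F_q$-lines (Corollary~\ref{all}). In particular, the theorem of \cite{dlr} extends to all cubic threefolds that contain no planes over $\overline{\F_q}$, and to all nodal ones with at most five nodes (Corollary~\ref{geom}). We prove nothing new about smooth cubics: the values $q\in\{7,8,9\}$, which \cite{dlr} leaves undecided, are treated here only for singular cubics.

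The proof is organized by the degree of a singular point. If there is a rational singular point, we project from it, as in \cite{cg}, \cite{kvdg}, and \cite{dlr}, and analyze the resulting sextic curve, which may now be reducible or nonreduced (Section~\ref{sdeg1}). Hyperplane sections dispose of degrees $2$ and $4$ (Section~\ref{ssurf}). In degrees $3$ and $5$, we count points and apply the Galkin--Shinder formula, while in degree $6$ we construct a line from the invariants of six points of $\P^1$ (Sections~\ref{sdeg3} and~\ref{sdeg56}). Higher degrees are excluded by showing that the Frobenius orbit of a singular point is governed by a linear recurrence over $\F_2$ (Section~\ref{sbig}). None of the proofs uses a computer.

\section{Definitions and tools}

We write $k:=\F_q$ and $k_r:=\F_{q^r}\subset\bar k$. The Frobenius automorphism $\phi$ of $\bar k/k$ acts on points, forms, and subvarieties. Points are geometric points, and the \emph{degree} of a point is the size of its orbit. For a $k$-scheme $Y$, we let $N_r(Y)$ be the cardinality of $Y(k_r)$.

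A \emph{cubic} is a hypersurface defined by any nonzero cubic form. A line through two singular points of a cubic lies on the cubic, and a line through three singular points lies in its singular locus. By the theorems of Chevalley and Warning \cite{war}, a cubic surface over $k$ has a $k$-point, and a cubic threefold has at least $q+1$ of them.

\subsection{Norm forms}

A \emph{norm form} over $k$ is a ternary form $u_0u_1u_2$, where $u_0$ is a linear form over $k_3$ whose conjugates $u_i:=\phi^i(u_0)$ are linearly independent. Since the norm $k_3^\times\to k^\times$ is onto, nonzero multiples of norm forms are norm forms. A norm form remains one over $k_r$ when $3\nmid r$.

\begin{lemm}\label{aniso}
A ternary cubic form over a finite field has no nontrivial zero if and only if it is a norm form.
\end{lemm}

\begin{proof}
A rational zero of one of the $u_i$ is a zero of all three, hence is trivial. Conversely, consider a plane cubic without rational points. None of its geometric components is defined over the base field, since a smooth projective curve of genus at most $1$ has a rational point. The cubic is therefore the union of three conjugate lines. They are not concurrent, because a common point would be rational.
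\end{proof}

We will need the number of points on some affine surfaces defined by norms.

\begin{lemm}\label{count}
Let $K$ be a field with $\kappa$ elements and let $K'$ be its cubic extension. Let $g\in K'$ and $f\in K$, not both zero, and let $n$ be the number of distinct roots in $K$ of $T^2+fT-\Nm(g)$. The equation
$$\Nm(u)+\Tr(gu)+f=0$$
has exactly $\kappa^2-\kappa+1+n\kappa$ solutions $u\in K'$.
\end{lemm}

\begin{proof}
If $g=0$, then $n=2$ and there are $\kappa^2+\kappa+1$ solutions. Assume $\gamma:=\Nm(g)\ne0$. The equation says that the characteristic polynomial of $w:=gu$ belongs to the set
$$\mathcal P:=\{T^3-e_1T^2+e_2T-e_3\in K[T]\mid e_3+\gamma(e_1+f)=0\}.$$
For a monic cubic $P\in K[T]$, let $\alpha(P)$ be the number of elements of $K'$ with characteristic polynomial $P$, let $\beta(P)$ be the number of $(w_1,w_2,w_3)\in K^3$ with $P=\prod(T-w_i)$, and let $\rho(P)$ be the number of distinct roots of $P$ in $K$. According to the factorization of $P$, the triple $(\alpha,\beta,\rho)$ is one of
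$$(0,6,3),\quad(0,3,2),\quad(1,1,1),\quad(0,0,1),\quad(3,0,0).$$
In all cases, $\alpha=\beta-3(\rho-1)$. The set $\mathcal P$ has $\kappa^2$ elements and each element of $K$ is a root of exactly $\kappa$ of them, so that $\sum_{\mathcal P}(\rho-1)=0$. The number we want is therefore the number of solutions in $K^3$ of
$$(w_1w_2+\gamma)w_3+\gamma(w_1+w_2+f)=0.$$
There are $\kappa^2-\kappa+1$ solutions with $w_1w_2\ne-\gamma$, and $n\kappa$ with $w_1w_2=-\gamma$.
\end{proof}

\subsection{The Galkin--Shinder formula}

Let $X\subset\P^4_k$ be a reduced cubic threefold and let $F(X)$ be its scheme of lines. By \cite[Corollary~5.2]{gash} (see also \cite[Section~2.3]{dlr}),
$$N_1(F(X))=\frac{N_1(X)^2-2(1+q^3)N_1(X)+N_2(X)}{2q^2}+qN_1(\Sing(X)).$$
If we define $\nu_r$ by $N_r(X)=1+q^{3r}+q^r\nu_r$, this becomes
\begin{equation}\label{gs}
N_1(F(X))=\tfrac12(\nu_1^2+\nu_2)-q+qN_1(\Sing(X)).
\end{equation}

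\subsection{Curves of genus 4}

The next statement is obtained by a computer search in the proof of \cite[Corollary~4.9]{dlr}. We give a direct argument. For $q=4$, one Weil polynomial with repeated roots satisfies the numerical conditions considered there, and we discard it by a method of Howe and Lauter \cite[Section~3]{hl}.

\begin{prop}\label{genus4}
If $q\ge4$, every smooth, projective, geometrically connected curve of genus $4$ over $k$ has a $k_2$-point.
\end{prop}

\begin{proof}
Let $\omega_1,\bar\omega_1,\dots,\omega_4,\bar\omega_4$ be the Frobenius eigenvalues of a curve without $k_2$-points, and set $m:=2\sqrt q$. The numbers $r_j:=\omega_j+\bar\omega_j$ lie in $[-m,m]$ and satisfy
$$\sum r_j=q+1,\qquad \sum r_j^2=q^2+8q+1.$$
From $\sum r_j^2\le16q$, we get $q\le7$, hence $m<q+1<2m$. The vertices of the polytope $\{r\in[-m,m]^4\mid\sum r_j=q+1\}$ are then the permutations of $(m,m,-m,q+1-m)$. The strictly convex function $\sum r_j^2$ attains its maximum only at these points, so that
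$$q^2+8q+1\le 3m^2+(q+1-m)^2.$$
This inequality is equivalent to $(2\sqrt q-1)(\sqrt q-2)\le0$. Thus $q=4$, equality holds, and the $r_j$ are $4,4,-4,1$.

Let $(J,\Theta)$ be the Jacobian, $\pi$ its Frobenius endomorphism, and $\bar\pi=4/\pi$ its Verschiebung. Then $J$ contains an elliptic curve $E$ of trace $1$. On the complementary abelian subvariety $B$, the semisimple endomorphism $\pi$ has eigenvalues $\pm2$, hence $\pi=\bar\pi$ there. The group scheme $E\cap B$ is $E[\delta]$, where $\delta:=\Theta\cdot E$. It is killed by $\pi-\bar\pi$, which has degree $15$ on $E$. Therefore $\delta^2$ divides $15$ and $\delta=1$. This makes $(J,\Theta)$ a product, which contradicts the irreducibility of $\Theta$.
\end{proof}

\section{Cubic surfaces}\label{ssurf}

A cubic surface in $\P^3_k$ is a \emph{norm cone} if it is defined, in suitable $k$-coordinates, by a norm form in three of the four variables. Equivalently, it is the union of three conjugate planes with only one common point, its \emph{vertex}. The facts below are classical (see \cite{ct} for the arithmetic of singular cubic surfaces). We include a proof valid in all characteristics.

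\begin{prop}\label{surf}
Let $S\subset\P^3_k$ be a cubic surface which contains no $k$-lines and is not a norm cone. Then $S$ is geometrically integral and each of its singular points has degree $1$ or $3$.
\end{prop}

\begin{proof}
If $S$ is not geometrically integral, it contains a $k$-plane or is the union of three conjugate planes. In the latter case, either the planes share a line, which is defined over $k$, or $S$ is a norm cone. All of this is excluded.

A general plane section of $S$ is then an integral cubic curve, so it has at most one singular point. If $\Sing(S)$ were infinite, its one-dimensional part would thus be a line, defined over $k$. Hence $\Sing(S)$ is finite. In particular, no three singular points are collinear. No four are coplanar, since the plane would contain six lines of $S$.

If there are four singular points, take them as coordinate points. The equation of $S$ is then
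\begin{equation}\label{cayley}
\sum_{i=0}^3a_i\prod_{j\ne i}x_j=x_1x_3(a_0x_2+a_2x_0)+x_0x_2(a_1x_3+a_3x_1),
\end{equation}
and no $a_i$ vanishes because $S$ is irreducible. A fifth singular point would have all its coordinates nonzero. But on that open set, $y_i=1/x_i$ maps $S$ isomorphically into the plane $\sum a_iy_i=0$. So there are at most four singular points.

A singular point of degree $2$ spans a $k$-line of $S$ with its conjugate. If there is a singular point of degree $4$, we may choose the coordinates in \eqref{cayley} so that $\phi(x_i)=x_{i+1}$ and $\phi(a_i)=a_{i+1}$, with indices modulo $4$. The line $a_0x_2+a_2x_0=a_1x_3+a_3x_1=0$ is then a $k$-line of $S$.
\end{proof}

\section{Cubic threefolds}

\subsection{The classification}

We say that a cubic threefold over $k$ is \emph{exceptional} if it has an equation of the form \eqref{typeI} or \eqref{typeII} in suitable $k$-coordinates.

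\begin{theo}\label{main}
Let $X\subset\P^4_{\F_q}$ be any singular cubic threefold. Then $X$ contains no $\F_q$-lines if and only if one of the following holds:
\begin{itemize}
\item[(a)] $X$ is exceptional;
\item[(b)] $q\le3$ and $X$ has an equation $x_5Q+C=0$ over $\F_q$, where the quadratic form $Q$ and the cubic form $C$ in $x_1,\dots,x_4$ define a smooth curve of genus $4$ in $\P^3$ with no $\F_{q^2}$-points.
\end{itemize}
\end{theo}

The proof is completed in Section~\ref{send}. We begin with the exceptional cubics.

\begin{lemm}\label{exc}
An exceptional cubic threefold is singular, and it contains a $k_r$-line if and only if $3\mid r$.
\end{lemm}

\begin{proof}
Write $N=u_0u_1u_2$ and $v:=(0,0,0,0,1)$. In case \eqref{typeII}, the point $v$ is singular. In case \eqref{typeI}, the solutions of
\begin{equation}\label{singI}
x_4=u_i=u_j=x_5^2+x_5\ell+R=0\qquad(i\ne j)
\end{equation}
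are singular. In both cases, the cubic contains the $k_3$-plane $x_4=u_0=0$, hence $k_3$-lines.

Assume $3\nmid r$. The only $k_r$-point of the cubic in the hyperplane $x_4=0$ is $v$. A $k_r$-line on the cubic therefore joins $v$ to some $k_r$-point $(x_1,\dots,x_4,0)$. For these values of $x_1,\dots,x_4$, the equation vanishes identically in $x_5$. The coefficient of $x_5^2$ in case \eqref{typeI}, or of $x_5$ in case \eqref{typeII}, gives $x_4=0$. Then $N(x_1,x_2,x_3)=0$, which is impossible.
\end{proof}

\subsection{Rational singular points}\label{sdeg1}

Assume that $X$ has a singular $k$-point, which we take to be $p=(0,0,0,0,1)$. The equation of $X$ is then $x_5Q+C=0$, with $Q$ and $C$ forms in $x_1,\dots,x_4$. Let $Z\subset\P^3_k$ be the scheme $Q=C=0$. Its points correspond to the lines of $X$ through $p$.

\begin{lemm}\label{proj}
The cubic $X$ contains a $k$-line if and only if $Z(k_2)\ne\varnothing$.
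\end{lemm}

\begin{proof}
A $k$-line of $X$ through $p$ is the same thing as a $k$-point of $Z$. A $k$-line of $X$ which misses $p$ projects onto a $k$-line $M\subset\P^3$ on which $C$ is a multiple of $Q$. Since $Q$ has a zero in $M(k_2)$, we get a $k_2$-point of $Z$.

Conversely, let $z\in Z$ have degree $2$, let $M$ be the line through $z$ and $\phi(z)$, and let $h$ be a quadratic form on $M$, defined over $k$, with these two zeros. We have $Q|_M=ch$ and $C|_M=mh$, with $c$ constant and $m$ linear. On the plane spanned by $p$ and $M$, the equation of $X$ is $h(cx_5+m)$, which vanishes on a $k$-line.
\end{proof}

\begin{lemm}\label{sextic}
Assume that $Z(k_2)=\varnothing$, that $Z$ is not a smooth curve, and that $Q$ is not a multiple of the square of a linear form. Then
$$C=u_0u_1u_2+mQ,$$
where $u_0,u_1,u_2$ are conjugate linear forms over $k_3$ and $m$ is a linear form over $k$.
\end{lemm}

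\begin{proof}
It is enough to find conjugate linear forms such that $C\equiv cu_0u_1u_2 \pmod Q$ for some constant $c$. Indeed, $c$ is nonzero because $Q$ has $k$-points, it lies in $k$, and it can be absorbed in $u_0$ because it is a norm.

Suppose first that the quadric is the union of two distinct planes $\Pi$ and $\Pi'$. They are defined over $k_2$ and meet along a $k$-line $M$. By Lemma~\ref{aniso}, the curves $Z\cap\Pi$ and $Z\cap\Pi'$ are triangles. The form $C|_M$ is irreducible over $k$, so $Z\cap M$ consists of three distinct conjugate points $z_0,z_1,z_2$. Each $z_i$ lies on exactly one side of each triangle. The two sides through $z_0$ span a plane which is stable under $\phi^3$; let $u_0$ be an equation of this plane over $k_3$. The forms $C$ and $u_0u_1u_2$ are proportional on $\Pi$ and on $\Pi'$. The two ratios agree, as one sees on $M$, and this gives the required congruence.

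Suppose now that $Q$ is geometrically irreducible. Then $Z$ is a curve of degree $6$ and arithmetic genus $4$. The quadric being normal, it suffices to show that the divisor $Z$ is the sum of three conjugate plane sections.

No geometric component $Z'$ of $Z$ is defined over $k_2$. Otherwise, its normalization has no $k_2$-points, hence has genus at least $2$. An integral curve of degree at most $4$ on an irreducible quadric has genus at most $1$, and if $Z'$ had degree $5$, the residual line would be defined over $k_2$. So $Z=Z'$ is integral, with at most $4-2=2$ singular points. These would be defined over $k_2$, hence $Z$ is smooth, contrary to our assumption.

Every orbit of components thus has at least three elements. Either $Z$ is the sum of three conjugate conics, and we are done, or all its components are lines. In the second case the quadric is smooth, since the vertex of a cone would be a $k$-point of $Z$. Each ruling contains three lines of $Z$, counted with multiplicities, and $\phi^2$ permutes them without fixed points. These three lines are therefore distinct and cyclically permuted by $\phi^2$.

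Let $L$ be one of the six lines. If $\phi$ preserves the rulings, $\phi^3$ fixes all six, and we let $L'$ be any of them in the other ruling. If $\phi$ exchanges the rulings, we set $L':=\phi^3(L)$. In both cases, $L+L'$ is a plane section defined over $k_3$, and its images by $1,\phi^2,\phi^4$ add up to $Z$.
\end{proof}

\begin{prop}\label{deg1}
If $X$ has a singular $k$-point and contains no $k$-lines, then either $X$ is exceptional, or $Z$ is a smooth curve of genus $4$ with no $k_2$-points.
\end{prop}

\begin{proof}
We have $Z(k_2)=\varnothing$ by Lemma~\ref{proj}, and $Q\ne0$ by Chevalley's theorem. If $Q$ is a multiple of a square, we may assume $Q=x_4^2$. By Lemma~\ref{aniso}, the restriction of $C$ to $x_4=0$ is a norm form, so $X$ is of type \eqref{typeII}.

Otherwise, and if $Z$ is not a smooth curve, Lemma~\ref{sextic} puts the equation of $X$ in the form
$$u_0u_1u_2+(x_5+m)Q=0.$$
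The subspace $u_0=u_1=u_2=0$ of $\P^3$ is defined over $k$, and $Q$ vanishes at none of its $k_2$-points. It is therefore a single point, which is not on the quadric. We may assume that $u_0u_1u_2$ is a norm form in $x_1,x_2,x_3$ and that $x_4^2$ occurs in $Q$. Taking a suitable multiple of $x_5+m$ as the fourth coordinate and $x_4$ as the fifth, we see that $X$ is of type \eqref{typeI}.
\end{proof}

In the next three subsections, we study cubic threefolds $X$ that satisfy the following condition:
\begin{itemize}
\item[$(*)$] $X$ contains no $k$-lines, has no singular $k$-points, and no $k$-hyperplane section of $X$ is a norm cone.
\end{itemize}
Our goal is to show that they are smooth. Under $(*)$, Proposition~\ref{surf} applies to every $k$-hyperplane section. In particular, $X$ is geometrically integral and we may use \eqref{gs}.

\subsection{Singular points of degree 3}\label{sdeg3}

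Cubics with three conjugate singular points were studied over number fields by Colliot-Th\'el\`ene and Salberger \cite{cts}. We start from the usual normal form of their equation.

\begin{prop}\label{deg3}
Under $(*)$, the cubic $X$ has no singular points of degree $3$.
\end{prop}

\begin{proof}
Three conjugate singular points are not collinear, since the line would be a $k$-line of $X$. Choose coordinates $u_0,u_1,u_2,s,t$ in which they are the first three coordinate points, where the $u_i$ are conjugate forms over $k_3$ and $s,t$ are defined over $k$. The equation of $X$ has degree at most $1$ in each $u_i$. The coefficient of $u_0u_1u_2$ is nonzero, because the $k$-plane $s=t=0$ is not in $X$, and we may assume that it is $1$. Adding conjugate linear forms in $s,t$ to the $u_i$, we remove the terms of degree $2$ in $u$. The equation becomes
$$u_0u_1u_2+\sum_{i=0}^2u_ig_i(s,t)+f(s,t)=0,$$
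where the $g_i$ are conjugate quadratic forms over $k_3$ and $f$ is a cubic form over $k$. We have $f\ne0$, since the $k$-line $u_0=u_1=u_2=0$ is not in $X$.

We claim that $g_0$ and $f$ have no common zero $\xi\in\P^1(k_2)$. If $\xi$ has degree $1$, all the $g_i$ vanish at $\xi$, and the corresponding hyperplane section is a norm cone. If $\xi$ has degree $2$, both forms also vanish at $\phi^3(\xi)=\phi(\xi)$. Then $g_i=\gamma_ih$ and $f=mh$, where $h$ and $m\ne0$ are forms in $s,t$ over $k$, and the equation is
$$u_0u_1u_2+h\Bigl(m+\sum\gamma_iu_i\Bigr)=0.$$
The section by the $k$-hyperplane $m+\sum\gamma_iu_i=0$ is again a norm cone. This proves the claim.

Let $r\in\{1,2\}$. There are no $k_r$-points of $X$ with $s=t=0$. For each $\xi\in\P^1(k_r)$, choose a representative in $k_r^2$, and let $n_r(\xi)$ be the number of distinct roots in $k_r$ of
$$T^2+f(\xi)T-(g_0g_1g_2)(\xi).$$
The $k_r$-points of $X$ over $\xi$ correspond to the solutions $u\in k_{3r}$ of $\Nm(u)+\Tr(g_0(\xi)u)+f(\xi)=0$. By the claim, Lemma~\ref{count} applies and gives
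$$N_r(X)=(q^r+1)(q^{2r}-q^r+1)+q^r\sum_{\xi\in\P^1(k_r)}n_r(\xi).$$
In other words, $\nu_r=\sum_\xi n_r(\xi)$.

A monic quadratic polynomial over $k$ has either a double root in $k$ or two distinct roots in $k_2$. Hence $n_1(\xi)+n_2(\xi)\ge2$ for each $\xi\in\P^1(k)$, and
$$\nu_1^2+\nu_2\ge\nu_1+\nu_2\ge2(q+1).$$
Formula \eqref{gs} now gives $N_1(F(X))\ge1$, a contradiction.
\end{proof}

\begin{coro}\label{span}
Under $(*)$, the set $\Sing(X)$ is finite. For every singular point $p$, the points $p,\phi(p),\dots,\phi^4(p)$ are linearly independent.
\end{coro}

\begin{proof}
A singular point of $X$ lying on a $k$-hyperplane is singular on the hyperplane section, so it has degree $1$ or $3$ by Proposition~\ref{surf}. Both are excluded. Thus $\Sing(X)$ meets no $k$-hyperplane. It is therefore finite, and the conjugates of $p$ span $\P^4$. If some $\phi^j(p)$, with $j\le4$, lay in the span of the preceding conjugates, that span would be a proper subspace stable under $\phi$.
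\end{proof}

\subsection{Bounding the degree of a singular point}\label{sbig}

We first work over $\bar k$. Let $X$ be an integral cubic threefold with finite singular set, singular at the five coordinate points of a system of coordinates $x_0,\dots,x_4$. Its equation can be written as
\begin{equation}\label{cremona}
x_0\cdots x_4\,A(1/x_0,\dots,1/x_4)=0,\qquad\text{where}\quad A(y)=\sum_{i<j}a_{ij}y_iy_j.
\end{equation}
We set $a_{ji}:=a_{ij}$. Let $\Gamma$ be the graph on $\{0,\dots,4\}$ whose edges are the pairs $\{i,j\}$ with $a_{ij}\ne0$. It has no isolated vertex $j$, since $x_j$ would then divide the equation. The \emph{support} of a point is the set of indices of its nonzero coordinates.

\begin{lemm}\label{supp}
In this situation, the following properties hold.
\begin{itemize}
\item[(a)] The support of a singular point has $1$, $3$, or $5$ elements.
\item[(b)] If the complement of $\{j,l\}$ is the support of a singular point, then $a_{jl}=0$, the plane $x_j=x_l=0$ lies in $X$, and $j$ and $l$ have valence at least $2$ in $\Gamma$.
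\item[(c)] Two singular points have proportional coordinates on the intersection of their supports. In particular, a singular point is determined by its support.
\end{itemize}
\end{lemm}

\begin{proof}
Let $x$ be a point with support $S$, and set $y_i:=1/x_i$ for $i\in S$.

If $|S|=2$ and $x$ is singular, there are three collinear singular points, hence infinitely many. If $|S|=4$, say $j\notin S$, the section of $X$ by $x_j=0$ is defined near $x$ by the nonzero linear equation $\sum_{i\in S}a_{ij}y_i=0$. It is smooth at $x$, and so is $X$. This proves (a).

If $S$ is the complement of $\{j,l\}$, differentiating \eqref{cremona} shows that $x$ is singular if and only if
\begin{equation}\label{three}
a_{jl}=0\qquad\text{and}\qquad\sum_{i\in S}a_{ij}y_i=\sum_{i\in S}a_{il}y_i=0.
\end{equation}
Since $j$ and $l$ are not isolated, each sum then has at least two nonzero terms. This proves (b).

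If $|S|=5$, the point $x$ is singular if and only if $y$ is a singular point of the quadric $A=0$. The singular locus of a quadric over $\bar k$ is a linear space, even in characteristic $2$. So for $|S|\in\{3,5\}$, the singular points with support $S$ correspond to an open subset of a linear space. By finiteness, there is at most one.

Two cases of (c) remain. Suppose first that $x$ is singular with full support, and that the singular point $x'$ has support $S'$, the complement of $\{j,l\}$. Since $a_{jl}=0$, the equations $\partial A/\partial y_j=\partial A/\partial y_l=0$ say that $(y_i)_{i\in S'}$ satisfies \eqref{three}. The point obtained from $x$ by replacing $x_j$ and $x_l$ with $0$ is therefore singular, hence equal to $x'$.

Suppose finally that the supports of $x$ and $x'$ are $\{0,1,2\}$ and $\{0,1,3\}$, and normalize so that $x_0=x'_0=1$. If $e_0,\dots,e_4$ is the standard basis, then
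$$x'=x+(x'_1-x_1)e_1-x_2e_2+x'_3e_3.$$
Applying (a) in the basis $x,e_1,\dots,e_4$, we obtain $x'_1=x_1$.
\end{proof}

Part (c) says that supports behave like vectors over $\F_2$. We apply this to a Frobenius orbit.

\begin{prop}\label{bound}
Under $(*)$, every singular point of $X$ has degree $5$ or $6$. If the degree is $6$, any five of the six conjugates are linearly independent.
\end{prop}

\begin{proof}
Let $p_0$ be a singular point of degree $d$, let $e_0$ be a vector representing it, and set $p_n:=\phi^n(p_0)$ and $e_n:=\phi^n(e_0)$. By Corollary~\ref{span}, the vectors $e_0,\dots,e_4$ form a basis to which Lemma~\ref{supp} applies. Let $S_n$ be the support of $p_n$ in this basis, and set
$$s_n:=\sum_{i\in S_n}T^i\in\F_2[T],\qquad P:=T^5+s_5.$$
We have $0\in S_5$, because $e_1,\dots,e_5$ are independent. We claim that
\begin{equation}\label{rec}
s_{n+1}\equiv Ts_n\pmod P.
\end{equation}
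Write $e_n=\sum_{i=0}^4c_ie_i$, so that
$$e_{n+1}-c_4^qe_5=\sum_{i=0}^3c_i^qe_{i+1}.$$
If $c_4=0$, then $s_{n+1}=Ts_n$. If $c_4\ne0$, the vectors $e_{n+1}$ and $c_4^qe_5$ have the same nonzero coordinate on $e_0$. By Lemma~\ref{supp}(c), they agree on the whole of $S_{n+1}\cap S_5$. The support of their difference is thus the symmetric difference of $S_{n+1}$ and $S_5$. This reads $s_{n+1}+s_5=Ts_n+T^5$, and \eqref{rec} follows.

Hence $s_n\equiv T^n\pmod P$. Since $p_n=p_0$ if and only if $s_n=1$, the degree $d$ is the order of $T$ modulo $P$. We have $P(0)=1$, and $P(1)=0$ by Lemma~\ref{supp}(a). This leaves eight polynomials:
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{|l|c|}
\hline
\hfil P&d\\
\hline
T^5+1&5\\
(T+1)(T^2+T+1)^2=T^5+T^4+T^3+T^2+T+1&6\\
(T+1)^5=T^5+T^4+T+1&8\\
(T+1)^3(T^2+T+1)&12\\
(T+1)^2(T^3+T+1),\quad(T+1)^2(T^3+T^2+1)&14\\
(T+1)(T^4+T+1),\quad(T+1)(T^4+T^3+1)&15\\
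\hline
\end{array}
$$
If $d=6$, the point $p_5$ has full support, so any five of the six points are independent.

Assume $d=8$, so that $S_5=\{0,1,4\}$. The points $p_0,p_1,p_4,p_5$ span a plane $\Pi$, which is stable under $\phi^4$ and lies in $X$ by Lemma~\ref{supp}(b). The plane $\phi^2(\Pi)$ contains $p_2$ and $p_3$. These two planes span $\P^4$, so they meet in a single point, which is singular on $X$. This point is fixed by $\phi^2$, which contradicts Corollary~\ref{span}.

Assume $d\ge12$. The supports $S_0,\dots,S_{d-1}$ are distinct, so at least $12-5-1=6$ of them have three elements. By Lemma~\ref{supp}(b), their complements are not edges of $\Gamma$, which therefore has at most four edges. On the other hand, six distinct pairs involve at least four vertices, and these have valence at least $2$. As no vertex is isolated, the sum of the valences is at least $9$. This is absurd.
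\end{proof}

\subsection{Singular points of degree 5 or 6}\label{sdeg56}

\begin{prop}\label{deg5}
Under $(*)$, the cubic $X$ has no singular points of degree $5$.
\end{prop}

\begin{proof}
Take the five conjugates as coordinate points, with coordinates $x_0,\dots,x_4$ that are conjugate forms over $k_5$. The Cremona involution $x_i\mapsto1/x_i$ is then defined over $k$, and so is the quadric $Y$ with equation $A=0$, where $A$ is as in \eqref{cremona}. Since $\phi^2$ permutes the $x_i$ cyclically, none of them vanishes at a $k_2$-point of $\P^4$. The involution therefore induces a bijection $X(k_2)\to Y(k_2)$.

The quadric $Y$ is a double hyperplane, a smooth quadric, or a cone over a smooth quadric. A smooth quadric of odd dimension has as many points as a hyperplane. One of even dimension becomes split over $k_2$, and then has more points than a hyperplane. In all cases,
$$N_2(X)=N_2(Y)\ge1+q^2+q^4+q^6,$$
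that is, $\nu_2\ge q^2+1$. By \eqref{gs}, we obtain $N_1(F(X))\ge\frac12(q-1)^2>0$, a contradiction.
\end{proof}

Over the complex numbers, the lines on a cubic with six nodes in general position are described in \cite{ht}. To find a rational one, we use the classical identification of the cubics singular at six points of $\P^4$ with the multilinear invariants of six points of $\P^1$ (see \cite[Section~9.4]{dol} for these invariants).

\begin{prop}\label{deg6}
Let $X$ be a cubic threefold over $k$ with a singular point of degree $6$, any five of whose conjugates are linearly independent. Then $X$ contains a $k$-line.
\end{prop}

\begin{proof}
Let $e_0\in k_6^5$ represent the point and set $e_i:=\phi^i(e_0)$. The $k$-linear map
$$k_6\longrightarrow k^5,\qquad x\longmapsto\sum_{i=0}^5x^{q^i}e_i$$
is onto. After rescaling $e_0$, we may assume that its kernel is $k$, so that $\P^4_k=\P(k_6/k)$. We identify the algebra $k_6\otimes_k\bar k$ with $\bar k^6$. The equation of $X$ pulls back to a cubic form $\Phi(x_0,\dots,x_5)$ on this algebra. It is defined over $k$, is invariant under translation by multiples of $(1,\dots,1)$, and has degree at most $1$ in each variable.

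The form $\Phi$ is a $\bar k$-linear combination of the products
\begin{equation}\label{prod}
(x_a-x_b)(x_c-x_d)(x_e-x_f),\qquad\{a,b,c,d,e,f\}=\{0,\dots,5\}.
\end{equation}
Indeed, these products define cubics singular at the six points. They span a space of dimension at least $5$, since
$$x_0x_1x_2,\quad x_0x_1x_3,\quad x_0x_1x_4,\quad x_0x_2x_3,\quad x_0x_2x_4$$
occur among their lexicographic leading monomials. On the other hand, in suitable coordinates, the cubics singular at the six points correspond by \eqref{cremona} to the forms $A$ that are singular at $(1,1,1,1,1)$. No nonzero combination of $y_0y_1$, $y_0y_2$, $y_1y_2$, $y_0y_3$, $y_0y_4$ has this property. These forms thus make up a space of dimension at most $10-5=5$, which proves our assertion.

Replacing each factor $x_a-x_b$ in \eqref{prod} with $w'_aw_b-w'_bw_a$, we obtain a cubic form $G$ on $\bigwedge^2\bar k^6$ such that
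\begin{equation}\label{G}
G(w\wedge w')=w_0\cdots w_5\,\Phi(w'/w)
\end{equation}
whenever $w$ is invertible.

The subspace $k_2/k$ is a single point of $\P^4$, whereas $X$ has at least $q+1$ rational points. So there is an $x\in k_6\smallsetminus k_2$ with $\Phi(x)=0$. The $k$-subspace $W\subset k_6$ spanned by $1,x,x^2$ has dimension $3$. Every element of $\bigwedge^2W_{\bar k}$ is decomposable, so \eqref{G} shows that the restriction of $G$ to this space is defined over $k$. By \eqref{G} again, this ternary cubic form vanishes at
$$(x-t)\wedge x(x-t)=x\wedge x^2-t\,(1\wedge x^2)+t^2\,(1\wedge x)$$
for almost all $t\in\bar k$. It is therefore divisible by the equation of a smooth conic defined over $k$. Consequently, it vanishes identically on a $2$-dimensional $k$-subspace of $\bigwedge^2W$.

Such a subspace is of the form $w\wedge W$, with $w\in W$ nonzero, hence invertible in the field $k_6$. By \eqref{G}, the form $\Phi$ vanishes identically on $w^{-1}W_{\bar k}$. The space $w^{-1}W$ has dimension $3$ and contains $1$, so its image in $k_6/k$ defines a $k$-line contained in $X$.
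\end{proof}

\subsection{Existence of lines}\label{send}

\begin{proof}[Proof of Theorem \ref{main}]
The cubics in (a) and (b) contain no $k$-lines, by Lemmas~\ref{exc} and~\ref{proj}. Conversely, let $X$ be a singular cubic threefold with no $k$-lines. If $X$ has a singular $k$-point, Propositions~\ref{deg1} and~\ref{genus4} show that (a) or (b) holds.

Assume that $X$ has no singular $k$-points. By Propositions~\ref{bound}, \ref{deg5}, and~\ref{deg6}, a cubic that satisfies $(*)$ is smooth. Some $k$-hyperplane section of $X$ is therefore a norm cone, and $X$ has an equation
$$N(x_1,x_2,x_3)+x_4Q(x_1,\dots,x_5)=0.$$
The $k$-point $(0,0,0,0,1)$ is smooth on $X$, so $x_5^2$ occurs in $Q$. After rescaling $x_4$, the equation is of type \eqref{typeI}.
\end{proof}

\begin{coro}\label{all}
When $q\ge11$, a cubic threefold over $\F_q$ contains an $\F_q$-line if and only if it is not exceptional.
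\end{coro}

\begin{proof}
For singular cubics, this is Theorem~\ref{main}. Smooth cubics are not exceptional, and they contain $\F_q$-lines for $q\ge11$ by \cite[Theorem~4.5]{dlr}.
\end{proof}

Exceptional cubics are often easy to rule out. A \emph{node} is a singular point whose projectivized tangent cone is a smooth quadric.

\begin{coro}\label{geom}
Let $X$ be a cubic threefold over $\F_q$. Assume that $q\ge11$, or that $X$ is singular and $q\ge4$. Each of the following conditions implies that $X$ contains an $\F_q$-line:
\begin{itemize}
\item[(a)] $X$ contains at most two planes over $\overline{\F_q}$;
\item[(b)] $X$ has at most two singular points, and the tangent cone at each of them is not a double hyperplane;
\item[(c)] $X$ has at most five singular points, all of them nodes;
\item[(d)] $X$ contains a line over an extension of $\F_q$ of degree prime to $3$.
\end{itemize}
\end{coro}

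\begin{proof}
We check that an exceptional cubic satisfies none of these conditions. It contains the three planes $x_4=u_i=0$, and (d) fails by Lemma~\ref{exc}. In case \eqref{typeII}, the tangent cone at $(0,0,0,0,1)$ is $x_4^2=0$, so (b) and (c) fail.

In case \eqref{typeI}, the three lines $x_4=u_i=u_j=0$ meet only at the smooth point $(0,0,0,0,1)$. On each of them, the equations \eqref{singI} define a subscheme of length $2$ of singular points, so (b) fails. If these subschemes are reduced, there are at least six singular points. If one is not, the tangent cone at the corresponding point involves only the three local coordinates $x_4,u_i,u_j$, and the point is not a node. So (c) fails too.
\end{proof}

\subsection{Examples}

We end with examples showing that the hypotheses above are needed. As before, $N=u_0u_1u_2$. The form $u_0^2+u_1^2+u_2^2$ is defined over $\F_q$.

\begin{exam}[One singular point]
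For every $q$, the cubic
$$u_0u_1u_2+x_4(x_4x_5+u_0^2+u_1^2+u_2^2)=0$$
is of type \eqref{typeII}, so it contains no $\F_q$-lines. At a singular point, the derivative with respect to $x_5$ gives $x_4=0$. The derivatives with respect to the $u_i$ then show that two of them vanish, and the derivative with respect to $x_4$ shows that the third does too. The only singular point is thus the double point $(0,0,0,0,1)$.
\end{exam}

\begin{exam}[Six nodes]
Let $q$ be odd and let $c\in\F_q\smallsetminus\{0,-4\}$. The cubic
$$u_0u_1u_2+x_4(x_5^2+u_0^2+u_1^2+u_2^2+cx_4^2)=0$$
is of type \eqref{typeI}, so it contains no $\F_q$-lines. It is smooth where $x_4\ne0$, because the critical values of $u_0u_1u_2+u_0^2+u_1^2+u_2^2$ are $0$ and $4$. Its singular points are the six solutions of \eqref{singI}, and they are nodes. The number five in Corollary~\ref{geom}(c) therefore cannot be increased.
\end{exam}

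\begin{rema}
Cubic threefolds with a single node and no rational lines exist over $\F_2$ and over $\F_3$ (\cite[Section~4.5.5]{dlr}). They are not exceptional, by the proof of Corollary~\ref{geom}. Case (b) of Theorem~\ref{main} thus occurs for both fields, and $q\ge4$ is exactly the range in which all singular cubic threefolds without $\F_q$-lines are exceptional.
\end{rema}

\end{document}
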